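# The Smoothed Correlator of a Symmetric Double-Well Matrix Model After a Quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smoothed eigenvalue correlator of a symmetric two-cut matrix model contains a constant $C$ which the large $N$ equations leave free. In the Gibbs state $C$ is bounded and depends on the parity of $N$. We determine $C$, for all $\beta\ge1$, in the state which Dyson's dynamics reaches from the zero matrix or from a one-cut ensemble. The number of eigenvalues in each well freezes, and it is asymptotically Gaussian with variance $\log N/(\beta\pi^2)$. From polylogarithmic up to exponentially long times the correlator has the Brézin–Deo form, but $C$ grows like $\log N$, with a coefficient which depends only on the end points of the cuts.

## 1. Introduction

When the eigenvalues of a matrix model fill one interval, their smoothed correlator depends on the potential only through the end points [2]. Brézin and Deo [1] showed that with two intervals the same reasoning fixes the correlator up to one constant $C$. They noticed that loop equations [3] and orthogonal polynomials give different values of $C$, and that the second value depends on the parity of $N$. Bonnet, David and Eynard [4] traced this to the discreteness of the number of eigenvalues in each well. Their picture was proved to leading order in [5], and to all orders for every $\beta$ in [6]. In the Gibbs state $C$ is therefore known, and it is bounded.

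The Gibbs value presupposes that eigenvalues have had time to cross the barrier. Under Dyson's dynamics at $N=\infty$ they need never do so [7]. If the model is prepared by running this dynamics, for instance from $M=0$, the constant is decided while the spectrum splits. The splitting takes a time of order $\log N$ and ends at the scale of single eigenvalues. The earlier fluctuation theorems for the dynamics concern bounded times [9] or short times [10], and the confinement result [11] also concerns bounded times.

Here we follow the dynamics through the splitting and on to exponentially long times. The formula of [1] remains valid up to $o(1)$, but $C$ lies outside the range of all previously found values: it diverges like $\log N$.

Several tools are borrowed. The stochastic analysis along characteristics is that of Huang and Landon [10]. The comparison principle is of the type used in [12]. The idea that level repulsion restores convexity appears in [13].

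Section 2 fixes the notation and states the result. Section 3 treats the large $N$ flow, and Section 4 collects the estimates needed at finite $N$. Sections 5 and 6 deal with the opening of the gap and the freezing of the filling number. Section 7 derives the correlator and compares the values of $C$. Two computations are left to the appendices.

## 2. Notation, Conventions

Let $\beta\ge1$. The Gibbs measure on $\lambda_1\le\dots\le\lambda_N$ is proportional to $e^{-\beta NH}$, and Dyson's dynamics is the associated Langevin equation:
$$
H=\frac12\sum_iV(\lambda_i)-\frac1N\sum_{i<j}\log(\lambda_j-\lambda_i),\qquad
d\lambda_i=\sqrt{\tfrac2{\beta N}}\,dB_i-\partial_iH\,dt. \tag{2.1}
$$
For $\beta=1,2,4$ these are the eigenvalues of a matrix diffusion. We write $\mu^N_t$ for the empirical measure, and
$$
G_t(z)=\sum_i\frac1{z-\lambda_i(t)},\qquad n(t)=\#\{i:\lambda_i(t)>0\}-\frac N2 .
$$
An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We denote by $d_K$ the sup distance between distribution functions and by $W_2$ the Wasserstein distance.

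**The potential.** We take $V(x)=U(x^2)$, where $U$ is a polynomial of degree at least two which is convex on $[0,\infty)$. We assume that the equilibrium measure $\mu$ has two cuts, $S=[-b,-a]\cup[a,b]$ with $a>0$. This includes the whole two-cut phase $V=x^4/4-sx^2/2$, $s>2$, of the quartic model.

Put $\sigma(z)=(z^2-a^2)(z^2-b^2)$, with $\sqrt\sigma\sim z^2$ at infinity. In the variable $x^2$ we have a convex one-cut problem. The density $\rho$ of $\mu$ is therefore $\sqrt{|\sigma|}$ times a function analytic and positive near $S$.

The effective potential is
$$
\zeta(x)=\tfrac12V(x)-\int\log|x-y|\,d\mu(y)=Z(x^2),\qquad Z(y)=\tfrac12U(y)-\tfrac12\int\log|y-x^2|\,d\mu(x).
$$
Here $Z'$ is continuous and vanishes on $[a^2,b^2]$, and $Z''>0$ elsewhere. Hence $\zeta'<0$ on $(0,a)$ and $\zeta'>0$ on $(b,\infty)$. With $\gamma=\int x^{-2}d\mu$,
$$
\kappa:=-\zeta''(0)=-\tfrac12V''(0)-\gamma>0,\qquad \zeta''\ge-\kappa\ \text{ off } S. \tag{2.2}
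$$

**The correlator.** The family found in [1], written for resolvents and general $\beta$, is
$$
W_C(z,z')=\frac1{\beta(z-z')^2}\left[\frac{zz'(zz'-a^2-b^2)+a^2b^2+C(z-z')^2}{\sqrt{\sigma(z)}\sqrt{\sigma(z')}}-1\right]. \tag{2.3}
$$
Its double discontinuity across the cuts is the smoothed density-density correlator. Let $K$ and $E$ be the complete elliptic integrals of modulus $\sqrt{1-a^2/b^2}$. Then $\int_a^b|\sigma|^{-1/2}=K/b$ and $\int_a^bx^2|\sigma|^{-1/2}=bE$. Put
$$
C_{\rm fix}=-b^2\frac EK,\qquad \omega(z)=\frac{\pi b}{K\sqrt{\sigma(z)}} .
$$

**The initial state.** We make four assumptions.

- (I1) The law of $\lambda(0)$ is invariant under $\lambda_i\mapsto-\lambda_{N+1-i}$.
- (I2) W.o.p. the $\lambda_i(0)$ lie in a fixed interval and $d_K(\mu_0^N,\mu_0)\le(\log N)^{O(1)}/N$, for a fixed symmetric measure $\mu_0$.
- (I3) $\operatorname{Var}F\le O(1/N)\,\mathbb E|\nabla F|^2$ for Lipschitz functions $F$ of $\lambda(0)$.
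- (I4) $\int x^{-2}d\mu_0=\infty$.

They hold for $M=0$. They also hold for the Gibbs state of any even, uniformly convex polynomial, in particular for the Gaussian ensembles; see the remark after Lemma 5.

**Theorem.** *There are $A,c>0$ such that the following holds with $T_N=(\log N)^A$ and $n=n(T_N)$.*

*(a) W.o.p. $n(t)=n$ for all $T_N\le t\le e^{cN}$.*

*(b) $n/\sqrt{\log N}$ converges in law to a centred Gaussian of variance $1/(\beta\pi^2)$, and $\operatorname{Var}n\sim\log N/(\beta\pi^2)$.*

*(c) For non-real $z,z'$, uniformly in $T_N\le t\le e^{cN}$,*
$$
\operatorname{Cov}\big(G_t(z),G_t(z')\big)=W_{C_N}(z,z')+o(1),
$$
$$
C_N=C_{\rm fix}+\frac{\beta\pi^2b^2}{K^2}\operatorname{Var}n=\big(1+o(1)\big)\frac{b^2}{K^2}\log N. \tag{2.4}
$$

*(d) For these $t$, the finite-dimensional laws of $G_t-\mathbb EG_t-n\omega$ converge to those of a centred Gaussian field with covariance $W_{C_{\rm fix}}$, independent of the limit in (b).*

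## 3. The Double Well at Large N

Let $\mu_t$ be the large $N$ limit of $\mu^N_t$ at fixed $t$; see [10, §2]. Define
$$
m_t(z)=\int\frac{d\mu_t(x)}{x-z},\qquad P_t(z)=\int\frac{V'(x)-V'(z)}{x-z}\,d\mu_t(x).
$$
With $v=m_t+V'/2$ and $Q_t=V'^2/4-P_t$, the limit equation is
$$
\partial_tv=vv'-\tfrac12Q_t'. \tag{3.1}
$$
By [7], as restated in [8, Prop. 2.1], the supports of the $\mu_t$ stay in a fixed interval. Their densities are $O(1+t^{-1/2})$, with a constant which depends only on $V$.

**Lemma 1.** *$\mu_t\to\mu$ as $t\to\infty$.*

*Proof.* It is shown in [8, §3], for every confining polynomial, that $\mu_t$ has a stationary accumulation point $\nu$, and that $\mu_t\to\mu$ if $\nu=\mu$. Here $\nu$ is symmetric.

For a stationary measure $v^2$ is a polynomial [8, §2.2]. So the function $Z$ built from $\nu$ is $C^1$ on $(0,\infty)$. Its derivative vanishes on the support of $\nu$, read in the variable $x^2$, and increases off it. Thus $Z$ is convex and is minimal on the support. This is the condition which characterises $\mu$. ∎

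In particular the even polynomial $Q_t$ converges to $\kappa^2z^2+O(z^4)$.

By symmetry $v(i\eta)=iw(\eta,t)$ with $w$ real. Put $r=w/\eta$ and $p=\partial_\eta w=v'(i\eta)$. By (2.2),
$$
r=\int\frac{d\mu_t}{x^2+\eta^2}-\gamma-\kappa+O(\eta^2),\qquad
r-p=2\eta^2\int\frac{d\mu_t}{(x^2+\eta^2)^2}+O(\eta^2). \tag{3.2}
$$
A *characteristic* is a positive solution of $\dot\eta=-w(\eta,t)$. Along it, (3.1) gives
$$
\ddot\eta=g\eta,\qquad \dot r=r^2-g,\qquad \dot p=p^2-\tilde g, \tag{3.3}
$$
where $g=Q_t'(i\eta)/(2i\eta)$ and $\tilde g=Q_t''(i\eta)/2$. We have $\tilde g-g=O(\eta^2)$, and both tend to $\kappa^2$ as $t\to\infty$, $\eta\to0$.

Some characteristics hit the origin and others are turned back. The one which separates these two kinds carries the filling number.

**Lemma 2.** *There is a characteristic $\eta_*(t)$, defined for $t\ge s_0$ with some $s_0\ge1$, which tends to $0$. As $t\to\infty$ and $\eta\to0$ with $\eta\ge\eta_*(t)$,*
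$$
p=-\kappa+o(1),\qquad r=-\kappa+2\kappa\,\eta_*(t)/\eta+o(1). \tag{3.4}
$$
*In particular $-\dot\eta_*/\eta_*\to\kappa$.*

*Proof.* For each small $\eta'$ we have $w(\eta',t)<0$ at all large $t$. From then on no characteristic crosses the level $\eta'$ downwards. Fix a small $\bar\eta$, and a time $s_0$ after which this holds for $\bar\eta$.

We first show that $\int x^{-2}d\mu_{s_0}=\infty$. Otherwise $w(\eta,s_0)\to0$ as $\eta\to0$. By the first equation in (3.3), the backward characteristics from $(\eta,s_0)$ then tend to zero uniformly on $[0,s_0]$. They stay positive because $\dot\eta\le O(\eta)$. By (I4) their initial values of $r$ tend to infinity. The equation for $r$ then forces a blow-up before $s_0$, which is impossible.

It follows from the same equation that all sufficiently low characteristics starting at time $s_0$ reach $0$ in finite time. The set of starting heights with this property lies below $\bar\eta$. It is open, because a nonzero solution of $\ddot\eta=g\eta$ has simple zeros. Let $\eta_*$ start at the supremum of this set. It never reaches $0$. Being a limit of characteristics which do, it eventually stays below every $\eta'$.

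A solution of $\dot y=y^2-\kappa^2+o(1)$ which exists for all large times tends to $\kappa$ or to $-\kappa$. Since $\dot\eta_*=-r\eta_*$ and $\eta_*\to0$, we have $r\to\kappa$ along $\eta_*$.

Suppose that $p\to\kappa$ too. The bounded function $y=r-p$ solves $\dot y=(r+p)y+O(\eta_*^2)$, so $y=O(\eta_*^2)$. By (3.2), $\int(x^2+\eta_*^2)^{-2}d\mu_t$ is bounded. Uniform integrability and Lemma 1 give $\int(x^2+\eta_*^2)^{-1}d\mu_t\to\gamma$. This means $r\to-\kappa$, a contradiction. Hence $p\to-\kappa$ along $\eta_*$.

Finally fix $0<\varepsilon<\kappa$. Choose a level $\eta'$ and a time $s$ such that, for $t\ge s$, we have $w(\eta',t)<0$ and $|\tilde g-\kappa^2|<\varepsilon\kappa$ below $\eta'$. Increase $s$ so that $|p+\kappa|<\varepsilon$ near $(\eta_*(s),s)$.

By (3.3) the inequality $|p+\kappa|\le\varepsilon$ persists along the characteristics starting there, as long as they are below $\eta'$. These characteristics separate at the rate $-p$. After a finite time they therefore cover $[\eta_*(t),\eta']$. This proves the first estimate in (3.4). The second follows by integrating $p$ from $\eta_*$ to $\eta$. ∎

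## 4. Comparison, Barriers, Rigidity

**Lemma 3.** *Let $\lambda,\tilde\lambda$ solve (2.1) with $B_i=\tilde B_{i+j}$ for $i\le N-j$. If $\lambda_i\le\tilde\lambda_{i+j}$ for these $i$ at time $0$, then this holds at all times. Nonnegative drifts may be added to $\tilde\lambda$.*

*Proof.* Consider an index which maximises $\lambda_i-\tilde\lambda_{i+j}$. The interaction with the paired particles does not increase this difference. The unpaired particles of $\lambda$ push to the left, and those of $\tilde\lambda$ push to the right. Since $V''$ is bounded below, Gronwall's lemma applies to the positive part of the maximum. ∎

Passing to the large $N$ limit, we see that $d_K$ between two solutions of (3.1) does not increase with time.

The next lemma says that eigenvalues do not cross a moving point if the force there pushes them away. It is proved in Appendix A.

**Lemma 4.** *Given $R,\theta,\Gamma>0$ there are $\varepsilon,c>0$ with the following property. Let $s$ be a stopping time. Let $z(t)\in[-R-1,R+1]$ and $\ell(t)\ge\ell_0$ be Lipschitz paths, with $N\ell_0^2\ge1/\varepsilon$. Call a time good if all eigenvalues lie in $[-R,R]$ and*
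$$
\mu^N_t\big(|x-z|<\ell\big)\le\varepsilon\ell^2,\qquad \int_{|x-z|\ge\ell}\frac{d\mu_t^N}{(x-z)^2}\le\Gamma, \tag{4.1}
$$
$$
-\tfrac12V'(z)+\int_{|x-z|\ge\ell}\frac{d\mu^N_t}{z-x}\ \ge\ \dot z+\theta\ell. \tag{4.2}
$$
*Outside an event of probability $O(1+T)e^{-c\ell_0\sqrt N}$, every eigenvalue with $\lambda_j(s)\ge z(s)+\ell(s)$ stays to the right of $z(t)$ during $[s,s+T]$, as long as all times have been good. The mirror statement holds as well.*

**Lemma 5.** *There are $R$ and $\alpha\ge3$ such that, for every fixed $A$, the following holds w.o.p. up to time $(\log N)^A$. All eigenvalues lie in $[-R,R]$, and*
$$
d_K(\mu^N_t,\mu_t)\le t(\log N)^{\alpha-2}/N\qquad(t\ge1). \tag{4.3}
$$

*Proof.* We use [10, Cor. 3.2]. Start (2.1) from any configuration in a fixed interval, and let $\nu_t$ be the large $N$ flow started from its empirical measure. Then w.o.p., for $t\le(\log N)^{-2}$, each $\lambda_i(t)$ lies between the quantiles of $\nu_t$ of orders $(i\pm(\log N)^4)/N$, up to a displacement $N^{-2}$.

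Let $\vartheta=(\log N)^{-3}$. For $\vartheta\le t\le2\vartheta$, the bound on the density of $\nu_t$ turns this into $d_K(\mu^N_t,\nu_t)\le2(\log N)^4/N$. Restart at every multiple of $\vartheta$. Since the flow does not increase $d_K$, the errors add. With (I2) this gives (4.3) up to the first exit from $[-R,R]$. It also shows that $\mu^N_t$ is weakly close to $\mu_t$ for $t\le1$.

Now choose $R$ so that $V'(R)\ge6$ and so that $[-R+2,R-2]$ contains the initial eigenvalues and the supports of all $\mu_t$. Lemma 4, with $z=-R$ and $\ell=\theta=\Gamma=1$, and its mirror image exclude the exit. ∎

*Remark.* Lemmas 3–5 hold for every even confining polynomial. If it is uniformly convex, the dynamics is exponentially contracting. Running it from $M=0$ for a time $(\log N)^2$ then proves (I2) for its Gibbs state. Condition (I3) is the Brascamp–Lieb inequality, and (I4) holds because the density is positive at the origin.

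Let $\mathcal N_\delta$ be the set of configurations with all eigenvalues within $\delta$ of $S$ and with $W_2(\mu^N,\mu)\le\delta$. The following is proved in Appendix B.

**Lemma 6.** *For each $\varepsilon>0$ we have $\operatorname{Hess}H\ge-\kappa-\varepsilon$ whenever all eigenvalues lie in $[-R-1,R+1]$ and $W_2(\mu^N,\mu)$ is small enough. For small $\delta$ we have $\operatorname{Hess}H\ge c>0$ on $\mathcal N_\delta$.*

## 5. The Opening of the Gap

Define $m^N$ and $P^N$ from $\mu^N_t$, and put $\Delta=m^N-m$. Itô's formula gives
$$
d\sum_i\log(\lambda_i-z)=-\tfrac N2\big[(m^N)^2+V'm^N+P^N\big]dt+\big(\tfrac12-\tfrac1\beta\big)(m^N)'dt+\sqrt{\tfrac2{\beta N}}\sum_i\frac{dB_i}{\lambda_i-z}.
$$
The function $N\int\log(x-z)\,d\mu_t$ obeys the same equation with only the first term, written with $m$ and $P$. We subtract the two and follow a characteristic $z=i\eta(t)$.

By the symmetry of $\mu_t$, the imaginary part of the difference is the smoothed count $\Theta=\sum_i\arctan(\lambda_i/\eta)$. We obtain
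$$
d\Theta=-\tfrac N2\operatorname{Im}\big[\Delta^2+P^N-P\big]dt+\big(\tfrac12-\tfrac1\beta\big)\operatorname{Im}\Delta'\,dt+\sqrt{\tfrac2{\beta N}}\sum_i\frac{\eta\,dB_i}{\lambda_i^2+\eta^2}. \tag{5.1}
$$
Differentiating in $z$ before following the characteristic gives
$$
d\Delta=\Big[p\Delta+\Delta\Delta'+\tfrac12(P^N-P)'+\big(\tfrac1\beta-\tfrac12\big)\frac{(m^N)''}N\Big]dt-\sqrt{\tfrac2{\beta N^3}}\sum_i\frac{dB_i}{(\lambda_i-z)^2}. \tag{5.2}
$$

Let $\Omega$ be the event of Lemma 5, and let $\mathcal L=(\log N)^\alpha$. On $\Omega$, for $1\le t\le(\log N)^2$, integration by parts gives
$$
|\Delta(i\eta)|\le\frac{\pi\mathcal L}{N\eta},\qquad \Delta'(i\eta)=O\Big(\frac{\mathcal L}{N\eta^2}\Big). \tag{5.3}
$$
The coefficients of $P^N-P$ are $O(\mathcal L/N)$.

These bounds lose powers of $\log N$, whereas the effect we seek has size $\sqrt{\log N}$. They must be improved at late times and at early times. Put
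$$
\xi=(\log N)^{1/10},\qquad L=\log\log N,\qquad \eta_1=\mathcal L/\sqrt N,\qquad \eta_2=\sqrt{\xi/N}.
$$
Define $t_1<t_2$ by $\eta_*(t_j)=\eta_j$, and put $t_3=t_2+2\alpha L/\kappa$. By Lemma 2, $t_2\sim\log N/(2\kappa)$ and $t_3-t_1=O(L)$.

Let $\eta_\flat=\eta_*$ on $[t_1,t_2]$. On $(t_2,t_3]$ let $\eta_\flat$ be the characteristic through $(3\eta_2,t_2)$. By (3.4) this characteristic increases, and
$$
\eta_\flat(t)\le3\eta_2e^{(\kappa+o(1))(t-t_2)}\qquad(t>t_2). \tag{5.4}
$$

**Lemma 7.** *There is an event $\Omega'\subset\Omega$ of probability $1-O(e^{-(\log N)^{1/20}})$ on which*
$$
|\Delta_t(i\eta)|\le e_N:=\xi^{1/4}/\sqrt N\qquad\text{for all } t_1\le t\le t_3,\ \eta\ge\eta_\flat(t).
$$

*Proof.* For $\eta\ge\eta_1$, (5.3) gives $|\Delta|\le\pi/\sqrt N$. This covers the time $t_1$. Stop the process when the asserted bound or the conclusion of Lemma 5 first fails.

Before that time, (3.2) and (3.4) give $\operatorname{Im}m^N(i\eta)=O(\eta)$ for $\eta\ge\eta_\flat$. Hence $(m^N)'=O(1)$ and $(m^N)''=O(1/\eta)$, and the same holds for $m$. Landau's interpolation inequality on $[\eta,2\eta]$ then gives
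$$
\Delta'=O\big(\sqrt{e_N/\eta_2}\big)=O(\xi^{-1/8}).
$$
The martingale in (5.2) has quadratic variation $O(1/(N\xi))$ per unit time. Its supremum is therefore below $N^{-1/2}$, except with probability $O(e^{-c\xi/L})$. Since $p<0$, integrating (5.2) from $t_1$ gives
$$
|\Delta|=O(N^{-1/2})+O(L)\Big(e_N\xi^{-1/8}+\frac{\mathcal L}N+\frac1{\sqrt{N\xi}}\Big)=o(e_N).
$$

The domain $\eta\ge\eta_\flat(t)$ is invariant under the backward flow. During $[t_1,t_3]$, heights and mutual distances of the characteristics concerned change by at most a power of $\log N$. So $(\log N)^{O(1)}$ characteristics pass within $N^{-1/2}$ of every point of the domain below $\eta_1$. A union bound and $\Delta'=O(1)$ give $|\Delta|\le e_N/2$ up to the stopping time. Hence the asserted bound does not fail. ∎

**Lemma 8.** *Let $f$ be smooth and odd with bounded derivative, and let $\varepsilon>0$. For $t\le t_2$,*
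$$
\Big\|\sum_if(\lambda_i(t))\Big\|_{L^2}=O\big(e^{(\kappa+\varepsilon)t}\big).
$$

*Proof.* The mean vanishes by (I1). Perturb the initial data, and add $\int h\,dt$ to the Brownian motion. The resulting change $X$ of the solution satisfies
$$
\tfrac d{dt}|X|\le-\chi|X|+\sqrt{2/(\beta N)}\,|h|,
$$
where $\chi$ is the least eigenvalue of $\operatorname{Hess}H$ on the segment between the two solutions.

We always have $\chi\ge\frac12\inf V''$, so the solution is a Lipschitz function of the data. On $\Omega$ and for small perturbations, Lemmas 1, 5 and 6 give $\chi\ge-\kappa-\varepsilon$ after a fixed time.

On $\Omega$, the squared gradient of $\sum f(\lambda_i(t))$ is thus $O(Ne^{2(\kappa+\varepsilon)t})$ in the initial data, and $O(e^{2(\kappa+\varepsilon)t})$ in the Cameron–Martin directions. Off $\Omega$ both are $N^{O(1)}$, which is negligible. Now apply (I3) and the Poincaré inequality on Wiener space. ∎

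We can now integrate (5.1) along $\eta_*$ from $s_0$ to $t_2$. Let $\mathcal M$ be the resulting martingale term. We bound the other terms in turn.

The initial value of $\Theta$ is $O(1)$ in $L^2$, by Lemma 8.

Since $V$ is even, $\operatorname{Im}(P^N-P)(i\eta)$ contains only odd moments of $\mu^N_t$, each multiplied by an odd power of $\eta$. By Lemmas 5 and 8, its contribution has $L^2$ norm on $\Omega$ at most a constant times
$$
\int_{s_0}^\infty e^{-(\kappa-\varepsilon)t}\min\big(e^{(\kappa+\varepsilon)t},\mathcal L\big)\,dt=O\big(\mathcal L^{2\varepsilon/\kappa}\big).
$$
As $\varepsilon$ is arbitrary, this is $(\log N)^{o(1)}$.

The terms $N\Delta^2$ and $\Delta'$ contribute $O(1)$ before $t_1$, by (5.3). On $\Omega'$ they contribute $O(\xi^{1/2}L)$ after $t_1$.

It remains to compare $\Theta$ with the true count. We have $\pi n(t_2)-\Theta=\sum_i\arctan(\eta_2/\lambda_i)$, and $\arctan(1/u)=(u+O(1))/(1+u^2)$. On $\Omega'$ the difference is therefore $O(N\eta_2|m^N(i\eta_2)|)=O(\xi)$. Altogether,
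$$
\big\|(\pi n(t_2)-\mathcal M)\,1_{\Omega'}\big\|_{L^2}=O(\xi). \tag{5.5}
$$

By (3.2), the quadratic variation of $\mathcal M$ is
$$
\frac2\beta\int_{s_0}^{t_2}\!\!\int\frac{\eta_*^2\,d\mu^N_t}{(x^2+\eta_*^2)^2}\,dt=\frac1\beta\int_{s_0}^{t_2}\Big[r-p+O\Big(\eta_*^2+\frac{|\Delta|}{\eta_*}+|\Delta'|\Big)\Big]dt .
$$
On $\Omega'$ the error terms integrate to $O(L)$. By Lemma 2 the main term is $(2\kappa+o(1))t_2/\beta\sim\beta^{-1}\log N$. The quadratic variation is at most $(\log N)^{O(1)}$ on $\Omega$, and at most $N^2$ everywhere. So, after division by $\log N$, it converges to $1/\beta$ in $L^2$. The martingale central limit theorem and the Burkholder inequality give
$$
\frac{\mathcal M}{\sqrt{\log N}}\Rightarrow\mathrm N(0,1/\beta),\qquad \mathbb E\mathcal M^2\sim\frac{\log N}\beta,\qquad \mathbb E\mathcal M^4=O(\log^2N). \tag{5.6}
$$

## 6. Freezing of the Filling Number

We show that $n(t)$ changes very little after $t_2$ and then stops changing. Throughout this section we work on $\Omega$ at times $t\ge t_1$, so that $W_2(\mu^N_t,\mu)=o(1)$.

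**Leaving the top of the barrier.** Put $\kappa'=\kappa(1-1/(40\alpha))$. We claim that there are $\varepsilon,z_0>0$ such that (4.1) and (4.2) hold with
$$
\ell=z/2,\qquad \dot z=\kappa'z,\qquad \theta=\kappa-\kappa',\qquad \Gamma=13(\gamma+1),
$$
whenever
$$
0<z\le z_0,\qquad \eta_*(t)\le\varepsilon z,\qquad |\Delta_t(iz)|\le\varepsilon z. \tag{6.1}
$$

To see this, consider the measure $d\varpi=d\mu^N_t/(x^2+z^2)$. By (3.2), (3.4) and (6.1), its total mass is $\gamma+O(\varepsilon)$ if $z_0$ is small. Its mass on $|x|\ge a/2$ is also $\gamma+O(\varepsilon)$. So its mass on $|x|<a/2$ is $O(\varepsilon)$. This gives the first condition in (4.1). The second follows from $x^2+z^2\le13(x-z)^2$ for $|x-z|\ge z/2$.

Moreover $\int x\,d\varpi=\operatorname{Re}\Delta_t(iz)=O(\varepsilon z)$. Therefore
$$
\int_{|x-z|\ge z/2}\frac{d\mu^N_t}{x-z}=\int_{|x-z|\ge z/2}\Big(x+z\,\frac{x+z}{x-z}\Big)d\varpi=\big(\gamma+O(\varepsilon)\big)z .
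$$
By (2.2) the left side of (4.2) is $(\kappa+O(\varepsilon))z$, which proves the claim. We also take $z_0<a/2$ so small that $\zeta''\le-3\kappa/4$ on $[-z_0,z_0]$.

Let $\tau_j$ be the first time after $t_1$ at which $|\lambda_j|\ge z_0$. We apply Lemma 4 and its mirror image twice, with a path $z(t)$ which grows at the rate $\kappa'$ until it reaches $z_0$. We also use the fact that $[-2x,2x]$ contains at most $5Nx\operatorname{Im}m^N(ix)$ eigenvalues.

First start at $t_1$ from $z=\eta_1\log N$. Then (6.1) follows from (5.3). We conclude that w.o.p. all but $O((\log N)^{2\alpha+2})$ of the $\tau_j$ are $O(\log N)$.

Next start at $t_2$ from $z=\xi\eta_2$. By (5.4), up to time $t_3$ we have
$$
\eta_\flat(t)/z(t)\le3\xi^{-1}(\log N)^{1/20+o(1)}\to0 .
$$
So (6.1) holds on $\Omega'$ by Lemma 7. After $t_3$ we have $z\ge\eta_1$, and (6.1) follows from (5.3). Hence, outside an event of probability $O(e^{-(\log N)^{1/20}})$, all but $O(\xi^3)$ eigenvalues keep their sign between $t_2$ and $\tau_j$.

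**Falling into the wells.** Fix a small $\delta$, and then a sufficiently small constant $\ell$. At distance at least $\delta$ from $S$, the conditions (4.1) hold with $\Gamma=\ell^{-2}$, and the left side of (4.2) is $-\zeta'(z)+o(1)$.

Lemma 4 therefore applies to a path which starts at time $\tau_j$ from $z_0/2$, moves at speed $\ell$ to $a-\delta$, and stays there. Its mirror version applies to a path which moves from $R+1$ to $b+\delta$ and stays there. The same holds on the negative axis.

Thus w.o.p., up to time $(\log N)^A$, each $\lambda_j$ keeps its sign after $\tau_j$ and lies within $\delta$ of $S$ after $\tau_j+O(1)$.

**Emptying the gap.** It remains to exclude that a few eigenvalues balance near the origin. Let $T=(\log N)^2$. Fix a time $s$ and condition on the past. Suppose that the set $\mathcal C=\{j:|\lambda_j(s)|<z_0\}$ is not empty.

Let $\mathcal E$ be the event that throughout $[s,s+T]$ the eigenvalues of $\mathcal C$ stay in $(-z_0,z_0)$, the others stay within $\delta$ of $S$, and $W_2(\mu^N_t,\mu)\le\delta$. We claim that $\mathbb P(\mathcal E)\le e^{-cT}$.

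Let $\lambda^h$ be the solution with an extra drift $h\in[0,N^{-2}]$ on the particles of $\mathcal C$, driven by the same noise. By Lemma 3 it increases with $h$. Suppose that $\lambda^h$ and $\lambda^{h'}$ both satisfy $\mathcal E$, with $h'>h$. Put
$$
\Sigma=\sum_{j\in\mathcal C}\big(\lambda_j^{h'}-\lambda^h_j\big).
$$
The forces inside $\mathcal C$ cancel in this sum. The force due to $V$ and to the other eigenvalues is increasing in the positions of those eigenvalues. Its derivative in $\lambda_j$ is close to $-\zeta''$, hence at least $\kappa/2$ if $\delta$ is small. Thus
$$
\dot\Sigma\ge h'-h+\kappa\Sigma/2 .
$$
As $\Sigma\le2z_0N$, this forces $h'-h<e^{-\kappa T/4}$.

So on a grid of values of $h$ with this spacing, the events $\{\lambda^h\in\mathcal E\}$ are disjoint. By Girsanov's theorem and the Cauchy–Schwarz inequality,
$$
\mathbb P(\mathcal E)^2\le e^{\beta N^2h^2T/2}\,\mathbb P(\lambda^h\in\mathcal E)\le2\,\mathbb P(\lambda^h\in\mathcal E).
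$$
Summing over the grid proves the claim.

Apply the claim at all integer times. W.o.p., every interval of length $2T$ after $t_1$ then contains some $\tau_j$, until all the $\tau_j$ have occurred. They therefore all occur before time $(\log N)^{2\alpha+5}$. Taking $A=2\alpha+6$, we have w.o.p.
$$
\lambda(t)\in\mathcal N_\delta\quad\text{for }T_N/2\le t\le T_N,\qquad |n|\le(\log N)^{O(1)}. \tag{6.2}
$$
The second bound comes from (4.3).

**Proof of (b).** Outside an event of probability $O(e^{-(\log N)^{1/20}})$ we are on $\Omega'$ and $|n-n(t_2)|=O(\xi^3)$. That event contributes $o(1)$ to the second moments of $n$ and $\mathcal M$, by (6.2) and (5.6). With (5.5) we obtain
$$
\|\pi n-\mathcal M\|_{L^2}=O(\xi^3)=o\big(\sqrt{\log N}\big).
$$
Since $\mathbb En=0$ by symmetry, (5.6) proves part (b).

## 7. The Correlator, Odd and Even N

Let $\Pi_n$ be the Gibbs measure conditioned on the filling number $n$. By Section 2, $V$ is analytic and off-critical, so the results of Borot and Guionnet [6] apply. We use three of them, uniformly for $|n|\le(\log N)^{O(1)}$.

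1. The Gibbs probability of the complement of $\mathcal N_\delta$ is at most $e^{-cN}$. This is the large deviation bound for the empirical measure and for outliers.
2. The Gibbs probability of the value $n$ is at least $N^{-1}e^{-O(1+n^2)}$. This follows from [6, Thm 1.4], since the leading free energy is smooth in the filling fraction and maximal at $1/2$.
3. At fixed filling, the $j$-th cumulant of $G$ has an expansion in $1/N$ starting at order $N^{2-j}$, with coefficients smooth in the filling fraction [6, Thm 1.3].

The leading coefficients in the third statement are classical [4, 6]. The derivative of the resolvent with respect to the filling fraction is the normalised holomorphic differential $\omega$. The covariance is the member of (2.3) with zero period around each cut. As $z'\to\infty$,
$$
W_C(z,z')\sim\frac1{\beta z'^2}\Big[\frac{z^2+C}{\sqrt{\sigma(z)}}-1\Big],
$$
so the period vanishes for $C=C_{\rm fix}$. Thus under $\Pi_n$ the field $G$ is asymptotically Gaussian, with
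$$
\mathbb E_{\Pi_n}G=G^{(N)}+n\omega+o(1),\qquad \operatorname{Cov}_{\Pi_n}=W_{C_{\rm fix}}+o(1), \tag{7.1}
$$
where $G^{(N)}$ does not depend on $n$.

Next we check that $\Pi_n$ is almost stationary. For the stationary process, the Kipnis–Varadhan inequality [14] reads
$$
\mathbb P\Big(\sup_{t\le T}|F(\lambda(t))|\ge1\Big)\le3\Big(\mathbb EF^2+\frac T{\beta N}\,\mathbb E|\nabla F|^2\Big)^{1/2}.
$$
Take a Lipschitz $F$ equal to $0$ on $\mathcal N_{\delta/4}$ and to $1$ outside $\mathcal N_{\delta/2}$. By statement 1, the stationary process stays in $\mathcal N_{\delta/2}$ for a time $e^{cN}$, except with exponentially small probability.

By statement 2 the same holds for the process started from $\Pi_n$. Its filling number is then conserved, and its law stays exponentially close to $\Pi_n$ in total variation.

At time $T_N/2$, draw $\tilde\lambda$ from $\Pi_n$, where $n$ is the filling number of $\lambda$. Drive both processes by the same noise. The part of $\mathcal N_\delta$ with given filling number is convex. By Lemma 6, $|\lambda-\tilde\lambda|$ decays exponentially as long as both processes are in $\mathcal N_\delta$.

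By (6.2), w.o.p. this distance is smaller than any power of $1/N$ at time $T_N$. From then on $\lambda$ cannot leave $\mathcal N_\delta$ while $\tilde\lambda$ stays in $\mathcal N_{\delta/2}$. This proves (a).

It also allows us to replace $\lambda$ by $\tilde\lambda$ in $G_t$. The exceptional events are negligible because $|G_t(z)|\le N/|\operatorname{Im}z|$. Now (7.1) gives (d), and conditioning on $n$ gives
$$
\operatorname{Cov}\big(G_t(z),G_t(z')\big)=W_{C_{\rm fix}}(z,z')+\operatorname{Var}(n)\,\omega(z)\omega(z')+o(1).
$$
Comparison with (2.3) proves (c), and completes the proof of the theorem. ∎

Some remarks are in order.

(i) The first equality in (2.4) also contains the equilibrium values, as was understood in [4]. In the Gibbs state $n\in\mathbb Z+N/2$ has asymptotic weight $\exp(-\pi\beta n^2K'/K)$, where $K'$ has modulus $a/b$. For $\beta=2$ this gives the two values $\pm ab$ of [1], the negative one for even $N$. Treating $n$ as a continuous Gaussian gives the value of [3].

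(ii) After the quench, the leading term of $C$ is the same for even and odd $N$. It depends neither on $\beta$ nor on the initial state, and on $V$ only through $a$ and $b$. The curvature $\kappa$ cancels: variance is produced at a rate proportional to $\kappa$, during a time $\log N/(2\kappa)$.

(iii) The variance in (b) equals that of the number of positive eigenvalues of a Gaussian ensemble [15]. There it is invisible to smooth statistics. Here the opening of the gap carries it to the macroscopic scale, even when the initial state $M=0$ has no fluctuations at all.

## 8. Conclusion

The large $N$ equations cannot fix the constant of the two-cut correlator, because the constant depends on how the state was prepared. The quenched state and the Gibbs state have the same limiting density, and both have a correlator of the form (2.3). Yet $C$ is bounded in one and grows like $(b/K)^2\log N$ in the other, for exponentially long times.

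The equilibrium theory of [4–6] is not altered by this result. Our proof is limited to $\beta\ge1$ and to symmetric potentials and initial states, and it gives $\operatorname{Var}n$ only to leading order. The asymmetric double well remains open. So does the case of a potential which is changed slowly, where one would like to see $C$ pass from its quenched value to the even and odd values of [1].

## Appendix A

We prove Lemma 4. Let $J$ be the set of indices with $\lambda_j(s)\ge z(s)+\ell(s)$. Put
$$
u_j=\lambda_j-z,\qquad Y_k=\frac1N\sum_{j\in J}u_j^{-k},\qquad X_k=\frac1N\sum_{\lambda_i\le z-\ell}(z-\lambda_i)^{-k}.
$$
Initially $Y_2\le\Gamma$. It suffices to show that $Y_2$ does not reach $3\Gamma$, and we stop the process if it does.

We compute the drift of $Y_2$. The pairs inside $J$ contribute at most $2Y_1Y_3+Y_2^2$, because
$$
\frac{y^{-3}-x^{-3}}{x-y}=\frac{x^2+xy+y^2}{x^3y^3}.
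$$
The eigenvalues outside $J$ lie to the left of those in $J$, so each contributes negatively. We keep only those below $z-\ell$ and use $1/(d+u)\ge1/d-u/d^2$. This gives at most $-2X_1Y_3+2X_2Y_2$.

Finally $V'(\lambda_j)\le V'(z)+O(u_j)$, and the Itô term is at most $6Y_4/N$. The drift is therefore at most
$$
-2Y_3\Big[-\tfrac12V'(z)+X_1-Y_1-\dot z\Big]+Y_2\big(Y_2+2X_2+O(1)\big)+\frac6NY_4 .
$$

By (4.1) and the Cauchy–Schwarz inequality, the terms with $u_j<\ell$ contribute at most $\sqrt{3\Gamma\varepsilon}\,\ell$ to $Y_1$. By (4.2) the bracket is then at least $3\theta\ell/4$, if $\varepsilon$ is small. Also $u_j\ge(3\Gamma N)^{-1/2}$, so $6Y_4/N\le\theta\ell Y_3/2$. The drift is thus at most $-\theta\ell Y_3+C_1$, where $C_1$ depends only on $\Gamma$, $R$ and $V$.

The quadratic variation of $Y_2$ grows at the rate $8Y_6/(\beta N^2)=O(N^{-1/2})Y_3$. Take $\Lambda=c\ell_0\sqrt N$ with $c$ small. The drift of $e^{\Lambda Y_2}$ is then at most
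$$
\Lambda e^{\Lambda Y_2}\big(C_1-\theta\ell Y_3/2\big).
$$

If $Y_2\ge2\Gamma$, the terms with $u_j<\ell$ contribute at least $\Gamma$ to $Y_2$. Hölder's inequality and (4.1) give $Y_3\ge\Gamma^{3/2}/(\sqrt\varepsilon\,\ell)$, and the drift is negative for small $\varepsilon$.

In all cases the drift is at most $C_1\Lambda e^{2\Lambda\Gamma}$. By optional stopping, $Y_2$ reaches $3\Gamma$ within time $T$ with probability at most $(1+C_1\Lambda T)e^{-\Lambda\Gamma}$. This proves the lemma, after decreasing $c$. ∎

## Appendix B

We prove Lemma 6. We first construct a function $\varphi$, smooth and positive near $S$, for which
$$
\mathcal H\varphi(x):=\tfrac12V''(x)\varphi(x)+\mathrm{p.v.}\!\int\frac{\varphi(x)-\varphi(y)}{(x-y)^2}\,d\mu(y)
$$
is positive on $S$. Put $x_0^2=b^2E/K$ and
$$
u(x)=\int_a^{|x|}\frac{x_0^2-y^2}{\sqrt{|\sigma(y)|}}\,dy\qquad(x\in S).
$$
This function is positive inside the cuts, and it vanishes at the four end points like a square root, as $\rho$ does. So $\varphi=u/\rho$ extends smoothly and is positive near $S$.

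Differentiating the equation $V'(x)/2=\mathrm{p.v.}\int d\mu(y)/(x-y)$ gives, inside the cuts,
$$
\mathcal H\varphi(x)=\mathrm{p.v.}\!\int\frac{u'(y)\,dy}{x-y}.
$$
The Cauchy transform of $u'$ is $\pi\big[1+(x_0^2-z^2)/\sqrt{\sigma(z)}\big]$. Hence $\mathcal H\varphi=\pi$ on $S$. By continuity, $\mathcal H\varphi\ge3$ and $\varphi>0$ on a closed neighbourhood $S'$ of $S$.

Replace $(x-y)^{-2}$ by $k_\tau(x,y)=((x-y)^2+\tau^2)^{-1}$, both in $\mathcal H$ and in $\operatorname{Hess}H$. Call the results $\mathcal H_\tau$ and $H_\tau$. Then $\operatorname{Hess}H\ge H_\tau$ as quadratic forms.

As $\tau\to0$, $\mathcal H_\tau\varphi\to\mathcal H\varphi$ uniformly on $S'$, because the Cauchy transform of $\mu$ is continuous up to the real axis. Using also (2.2), fix $\tau$ so that $\mathcal H_\tau\varphi\ge2$ on $S'$ and
$$
\tfrac12V''(x)+\int k_\tau(x,y)\,d\mu(y)\ge-\kappa-\varepsilon/3\qquad\text{on }[-R-1,R+1]\setminus S'.
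$$

The symmetric matrix $H_\tau$ has nonpositive off-diagonal entries. For any positive vector $(\varphi_i)$, its least eigenvalue is therefore at least $\min_i(H_\tau\varphi)_i/\varphi_i$.

Take $\varphi_i=\varphi(\lambda_i)$ if $\lambda_i\in S'$, and $\varphi_i$ equal to a large constant otherwise. If $W_2(\mu^N,\mu)$ is small enough, the sums in $H_\tau\varphi$ are uniformly close to the corresponding integrals. The ratio is then at least $1/\max_{S'}\varphi$ for $\lambda_i\in S'$, and at least $-\kappa-\varepsilon$ for the other indices. On $\mathcal N_\delta$ with $\delta$ small there are no other indices. ∎
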